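\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Curvature exponents of step 2 Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C23, 41A17}
\keywords{sub-Riemannian geometry, Carnot groups, measure contraction property, curvature exponent, exponential sums}

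\begin{document}

\begin{abstract}
We prove that every step $2$ Carnot group of rank $k$ satisfies the $\MCP(0,N)$ with $N=(k+1)^3/3$. This is asymptotically optimal, since the free group requires $N>k^3/3$. For the free group of rank $3$ the optimal exponent is $14$. We extend the sharp exponent $k+3(n-k)$ of generalized H-type groups of dimension $n$ to a larger class, which in corank $2$ is the largest possible. Finally, we show that the curvature exponents of step $2$ Carnot groups form exactly the set $\{5,6,7,8,9\}\cup[10,+\infty)$. In particular they need not be integers, as conjectured by Zhang.

Along the way we prove a sharp inequality for exponential sums conjectured by Erd\'elyi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The measure contraction property $\MCP(K,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm} is a synthetic form of the bounds ``Ricci curvature at least $K$, dimension at most $N$''. Let $(X,d,\mu)$ be a metric measure space with negligible cut loci, and let $\Omega_t$ be the image of a set $\Omega$ under the geodesic homothety of ratio $t$ centered at a point. The $\MCP(0,N)$ asks that
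\begin{equation}\label{eq:MCP}
\mu(\Omega_t)\geq t^N\mu(\Omega),\qquad \forall t\in[0,1],
\end{equation}
for all centers and all measurable $\Omega$ with $0<\mu(\Omega)<+\infty$.

We study this condition on Carnot groups of step $2$, rank $k$ and dimension $n$, with their Carnot-Carath\'eodory distance and Haar measure. The least $N$ for which \eqref{eq:MCP} holds is the \emph{curvature exponent} $N_0$. Because of the dilations, the $\MCP(K,N)$ holds if and only if $K\leq0$ and $N\geq N_0$ (see e.g.\ \cite[Section 1.3]{Zhang}).

Juillet \cite{Juillet} found $N_0=k+3$ for the Heisenberg groups, and Rizzi \cite{Rizzi} obtained the same value for all groups of corank $1$. Barilari and Rizzi \cite{BR} then proved that $N_0=k+3(n-k)$ for generalized H-type groups. These proofs use the explicit optimal synthesis. For general groups, $N_0$ was shown to be finite by Rifford \cite{Rifford} in the ideal case, and by Badreddine and Rifford \cite{BaRi} in step $2$, with no explicit bound. Borza and Rizzi \cite{BoRi} showed that it can be infinite in step $3$, by passing the $\MCP$ to quotients.

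\subsection{Geodesic dimension}
The geodesic dimension $\mathcal N$ is the generic order of vanishing of $\mu(\Omega_t)$ as $t\to0$, see \cite{ABR,Rizzi}. In step $2$ one has
\begin{equation}\label{eq:lower}
k+3(n-k)\leq\mathcal N\leq N_0.
\end{equation}
Nicolussi Golo and Zhang \cite{NZ} gave a formula for $\mathcal N$ and a better lower bound for $N_0$, which shows that $N_0>\mathcal N$ can occur. Zhang \cite{Zhang} proved that this improved bound is not always attained either. For the free step $2$ group $\F_k$ of rank $k$, the formula gives $\mathcal N=1^2+2^2+\dots+k^2$.

\subsection{Carnot groups of step 2}
Our first result is an explicit exponent valid for all step $2$ groups.

\begin{theorem}\label{t:all}
Every step $2$ Carnot group of rank $k$ satisfies the $\MCP(K,N)$ for all $K\leq0$ and $N\geq(k+1)^3/3$. The bound is asymptotically optimal, since
\begin{equation}\label{eq:free}
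\frac{k^3}{3}<\frac{k(k+1)(2k+1)}{6}\leq N_0(\F_k)<\frac{(k+1)^3}{3}.
\end{equation}
\end{theorem}

The proof needs no description of the cut locus. It combines the second variation of the energy with a sharp inequality for exponential sums (Proposition~\ref{p:exp}). We expect that $N_0(\F_k)=k(k+1)(2k+1)/6$ for all $k$. We prove this for $k=3$, and leave it open for $k\geq4$.

\begin{theorem}\label{t:three}
A step $2$ Carnot group of rank $3$ and dimension $5$ or $6$ satisfies the $\MCP(K,N)$ if and only if $K\leq0$ and $N\geq14$.
\end{theorem}

With \cite{Rizzi}, this settles rank $3$. The geodesic dimension is $14$ for $n=6$, but only $9$ for $n=5$.

Next we enlarge the class of groups in the main theorem of \cite{BR}. We call a group of \emph{split H-type} if its structure matrices satisfy $L_v^2L_w=L_wL_v^2$ (see Section~\ref{s:split}). The class contains the generalized H-type groups, and is closed under products and under quotients by subspaces of the second layer.

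\begin{theorem}\label{t:split}
A split H-type Carnot group of rank $k$ and dimension $n$ has $N_0=\mathcal N=k+3(n-k)$. Conversely, a step $2$ Carnot group of corank $n-k=2$ with $N_0=k+3(n-k)$ is of split H-type.
\end{theorem}

Finally, we find all the values taken by the curvature exponent.

\begin{theorem}\label{t:values}
A real number is the curvature exponent of a step $2$ Carnot group if and only if it belongs to $\{5,6,7,8,9\}\cup[10,+\infty)$. All values in $[10,15)$ are attained by fat groups of rank $4$ and dimension $6$.
\end{theorem}

The existence of a non-integer value is \cite[Conjecture 18]{Zhang}; see also the discussion in \cite{AB}, where the exponents of Grushin spaces are computed. Zhang proved that $N_0$ is lower semicontinuous in the structure constants, and proposed to deduce the conjecture from its continuity. We follow that suggestion. Continuity turns out to hold at fat groups (Lemma~\ref{l:cont}) and to fail in general (Remark~\ref{r:disc}).

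\subsection{Consequences for optimal transport}
Minimizing geodesics of step $2$ Carnot groups are analytic, so they do not branch. As in \cite{BR}, one can apply the theorem of Cavalletti and Mondino \cite[Theorem 1.1]{CM}, which now gives an estimate depending only on the rank.

\begin{cor}
Let $\mu_0=\rho_0\mu$ and $\mu_1$ be compactly supported probability measures on a step $2$ Carnot group of rank $k$, with $\rho_0$ bounded. The quadratic Wasserstein geodesic joining them has densities $\rho_t$ with
\[
\|\rho_t\|_{L^\infty}\leq(1-t)^{-(k+1)^3/3}\|\rho_0\|_{L^\infty},\qquad\forall t\in[0,1).
\]
\end{cor}

\section{Preliminaries}

We refer to \cite{ABB} for background on sub-Riemannian geometry. For $a,b\in\R^k$ we write $a\wedge b=ab^*-ba^*\in\mathfrak{so}(k)$.

\subsection{Coordinate presentation}
A step $2$ Carnot group of rank $k$ and corank $m=n-k\geq1$ is determined by an injective linear map $\R^m\ni v\mapsto L_v=\sum_\alpha v_\alpha L^\alpha\in\mathfrak{so}(k)$. In exponential coordinates $G=\R^k\times\R^m$, and $\mu$ is the Lebesgue measure. A horizontal curve $(x(t),z(t))$ issuing from the origin is the lift of its first component, defined by
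\begin{equation}\label{eq:lift}
w\cdot z(t)=\frac12\int_0^t\la L_wx,\dot x\ra\,ds,\qquad\forall w\in\R^m.
\end{equation}
Its length is the Euclidean length of $x$. The group is \emph{fat} if $L_v$ is invertible for all $v\neq0$. It is the free group $\F_k$ if the $L_v$ fill $\mathfrak{so}(k)$.

\subsection{Geodesics}
In step $2$ all minimizing geodesics are normal. The normal geodesic $\gamma_\lambda:[0,1]\to G$ with initial covector $\lambda=(u,v)\in\R^k\times\R^m$ is the lift of the path with
\[
x(0)=0,\qquad\dot x(s)=e^{sL_v}u.
\]
We set $\exp(\lambda)=\gamma_\lambda(1)$, and denote by $J$ the Jacobian determinant of this analytic map. Since $x$ is linear and $z$ is quadratic in $u$,
\begin{equation}\label{eq:homog}
t^nJ(tu,tv)=t^{k+3m}J(u,tv).
\end{equation}

We call $\lambda$ \emph{regular} if $L_w\dot x\not\equiv0$ for all $w\neq0$, that is, if $\gamma_\lambda$ is not abnormal. Let $\M$ be the set of regular $\lambda$ such that $\gamma_\lambda$ is minimizing. Let $D\subset\M$ be the set of those for which the minimizer is unique and $J(t\lambda)\neq0$ for all $t\in(0,1]$. It is known that $D$ is open, that $tD\subset D$ for $t\in(0,1]$, and that $\exp$ maps $D$ diffeomorphically onto a set of full measure (see \cite[Proposition 15]{Rifford} and \cite[Section 1.2]{NZ}).

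\section{Split H-type Carnot groups}\label{s:split}

\begin{definition}
A step $2$ Carnot group is of \emph{split H-type} if $L_v^2L_w=L_wL_v^2$ for all $v,w\in\R^m$.
\end{definition}

A group is of generalized H-type \cite{BR} if $L_v^2/|v|^2$ does not depend on $v\neq0$. Then $L_v^2$ is a multiple of $L_w^2$ for $w\neq0$, so the group is of split H-type. So are all groups whose matrices $L_v$ commute.

For a split H-type group, write $\R^k=\bigoplus_iE_i$ as an orthogonal sum of minimal subspaces invariant under all $L_w$. The eigenspaces of the symmetric matrix $L_v^2$ are also invariant. Hence
\begin{equation}\label{eq:split}
L_v^2|_{E_i}=-4q_i(v)\,\mathrm{Id}
\end{equation}
for some non-negative quadratic forms $q_i$ on $\R^m$. These may be degenerate, and need not be proportional.

\section{Measure contraction property and second variation}

Fix $\lambda=(u,v)$, with associated path $x$, and put $L=L_v$. For $\xi\in H^1([0,1],\R^k)$ let
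\[
Q(\xi)=\int_0^1\left(|\dot\xi|^2-\la L\xi,\dot\xi\ra\right)ds.
\]
We say that $\xi$ is \emph{admissible} if $\int_0^1\la L_w\dot x,\xi\ra\,ds=0$ for all $w$. For $\F_k$ this means $\int_0^1\xi\wedge\dot x\,ds=0$. We say that $\xi$ is a \emph{Jacobi field} if $\ddot\xi-L\dot\xi=L_w\dot x$ for some $w$. If $\xi$ is a Jacobi field and $\eta$ is admissible, an integration by parts gives, for the symmetric bilinear form of $Q$,
\begin{equation}\label{eq:parts}
Q(\xi,\eta)=\Big[\la\dot\xi-\tfrac12L\xi,\eta\ra\Big]_0^1.
\end{equation}

A variation $\delta\lambda$ of the covector produces a Jacobi field $\xi=\delta x$ with $\xi(0)=0$. By \eqref{eq:lift},
\begin{equation}\label{eq:zeta}
w\cdot\delta z(t)=\tfrac12\la L_wx(t),\xi(t)\ra+w\cdot\zeta(t),\qquad w\cdot\zeta(t):=\int_0^t\la L_w\xi,\dot x\ra\,ds.
\end{equation}
In particular, if $\lambda$ is regular and $J(\lambda)=0$, there is a non-zero admissible Jacobi field in $H^1_0$, and $Q$ vanishes on it by \eqref{eq:parts}.

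\begin{lemma}[Second variation]\label{l:second}
A regular covector with $\|L_v\|<1$ belongs to $D$. Moreover, for $\lambda\in\M$:
\begin{itemize}
\item[(i)] $Q\geq0$ on admissible fields in $H_0^1$, and an admissible Jacobi field minimizes $Q$ among admissible fields with the same boundary values;
\item[(ii)] the covector of any proper subarc of $\gamma_\lambda$, translated to the origin and reparametrized on $[0,1]$, belongs to $D$;
\item[(iii)] $\|L_v\|\leq2\pi(m+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\xi\in H^1_0$ and the lifts of $x$ and $x+\xi$ have the same endpoint, then
\begin{equation}\label{eq:energy}
\int_0^1|\dot x+\dot\xi|^2-\int_0^1|\dot x|^2=Q(x+\xi)-Q(x)=Q(\xi).
\end{equation}
The first assertion follows, because
\begin{equation}\label{eq:coercive}
Q(\xi)\geq(1-\|L\|)\int_0^1|\dot\xi|^2\qquad\text{whenever }\xi(0)=0.
\end{equation}

(i) For regular $\lambda$, the fields $\xi$ considered in \eqref{eq:energy} form near $0$ a submanifold of $H^1_0$, whose tangent space consists of the admissible fields. So $Q\geq0$ on this space. The second statement follows from \eqref{eq:parts}.

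(ii) Replacing the subarc by another minimizer yields a minimizing geodesic. It is analytic and agrees with $\gamma_\lambda$ on an interval, hence everywhere. If the Jacobian vanished for a proper subarc, we could extend by zero the corresponding Jacobi field, and get an admissible $\xi\in H^1_0\setminus\{0\}$ with $Q(\xi)=0$. By (i) and the Lagrange multiplier rule, $\xi$ would be a Jacobi field on $[0,1]$, hence analytic. This is impossible, since it vanishes on an interval.

(iii) Let $\omega=\|L\|$, and identify an invariant plane with $\mathbb C$ so that $L=i\omega$ on it. For $\xi=\sum_{l=1}^{m+1}c_l(e^{2\pi ils}-1)$ we have $Q(\xi)=\sum_l2\pi l(2\pi l-\omega)|c_l|^2$. Some non-zero field of this form is admissible, so (i) gives the bound.
\end{proof}

For $\lambda\in\M$ and an orthonormal basis $e_1,\dots,e_k$ of $\R^k$, define
\begin{equation}\label{eq:psi}
\psi(\lambda)=\inf\Big\{\sum_{i=1}^kQ(\xi_i)\ \Big|\ \xi_i\text{ admissible},\ \xi_i(0)=0,\ \xi_i(1)=e_i\Big\}\in[-\infty,+\infty).
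\end{equation}
The sum is a trace, so $\psi$ does not depend on the basis. The next result is an index form version of the known description of the $\MCP$ by the sub-Laplacian of the squared distance, cf.\ \cite{ABR,BaRi}.

\begin{prop}\label{p:var}
For $\lambda\in D$ the infimum \eqref{eq:psi} is attained by Jacobi fields, and
\begin{equation}\label{eq:logder}
\psi(\lambda)=\frac{d}{dt}\Big|_{t=1}\log|t^nJ(t\lambda)|.
\end{equation}
Furthermore, $N_0=\sup_D\psi=\sup_\M\psi$.
\end{prop}

\begin{proof}
By \eqref{eq:zeta}, the linear map $\Psi_t:\delta\lambda\mapsto(\xi(t),\zeta(t))$ has determinant $t^nJ(t\lambda)$. The right hand side of \eqref{eq:logder} is therefore $\Tr(\dot\Psi_1\Psi_1^{-1})$. Since $\dot\zeta(1)=0$ when $\xi(1)=0$, this trace equals $\sum_i\la\dot\xi_i(1),e_i\ra$, where $\xi_i$ is the Jacobi field produced by $\Psi_1^{-1}(e_i,0)$. These fields are admissible, and $\la\dot\xi_i(1),e_i\ra=Q(\xi_i)$ by \eqref{eq:parts}. Lemma~\ref{l:second}(i) gives \eqref{eq:logder}.

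By a change of variables, \eqref{eq:MCP} holds if and only if $t^n|J(t\lambda)|\geq t^N|J(\lambda)|$ for all $\lambda\in D$ and $t\in(0,1]$. As $tD\subset D$, this is equivalent to $\psi\leq N$ on $D$.

Finally, let $\lambda\in\M$, and let $\lambda'\in D$ be the covector of $\gamma_\lambda|_{[a,1]}$, with $0<a<1$. Extending fields by zero, we get $\psi(\lambda)\leq\psi(\lambda')/(1-a)\leq N_0/(1-a)$. Now let $a\to0$.
\end{proof}

We record two lower bounds. The first one is the known inequality $N_0\geq\mathcal N$ for $\F_k$.

\begin{lemma}[Lower bounds]\label{l:lower}
We have $N_0(\F_k)\geq\sum_{j=1}^kj^2$. If $G$ has corank $2$, with $L^1=e_2\wedge e_1$, $L^2e_2=0$ and $L^2e_1=ce_3$ for some $c\neq0$, then $N_0(G)\geq k+11$.
\end{lemma}

\begin{proof}
Let $\kappa_j$ represent the evaluation at $1$ in the subspace of $L^2(0,1)$ of polynomials of degree less than $j$. Expanding in Legendre polynomials, we find $\kappa_j(1)=\|\kappa_j\|^2=j^2$, $\dot\kappa_2=6$ and $\dot\kappa_3=60(s-\frac25)$. By integration by parts and Cauchy-Schwarz,
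\begin{equation}\label{eq:legendre}
f(0)=0,\quad f(1)=1,\quad\int_0^1f\dot\kappa_j=0\qquad\Longrightarrow\qquad\int_0^1\dot f^2\geq j^2.
\end{equation}
In both cases we choose regular covectors $\lambda_\delta$ with $\|L\|\to0$ as $\delta\to0$. They belong to $D$ for small $\delta$. We may assume that $\psi(\lambda_\delta)$ is bounded. By \eqref{eq:coercive}, along a subsequence the minimizers in \eqref{eq:psi} converge weakly in $H^1$ and uniformly, and their limits satisfy $\sum_i\int|\dot\xi_i|^2\leq N_0$.

For $\F_k$ take $u=e_1$ and $L=\delta\sum_{j<k}e_{j+1}\wedge e_j$, so that $\dot x_j=(\delta s)^{j-1}/(j-1)!+O(\delta^j)$. For $i<j$, divide the $(i,j)$ entry of $\int\xi\wedge\dot x=0$ by $\delta^{i-1}$. In the limit, $\int s^{i-1}\la\xi,e_j\ra=0$. Thus $\int|\dot\xi_j|^2\geq j^2$ by \eqref{eq:legendre}.

For $G$ take $v=(\delta,0)$ and $\dot x(s)=-\sin(\delta(s-\frac25))e_1+\cos(\delta(s-\frac25))e_2$. In the limit, the two constraints become $\int\la\xi,e_1\ra=0$ and $\int(s-\frac25)\la\xi,e_3\ra=0$. Hence $\int|\dot\xi_i|^2$ is at least $4$ for $i=1$, at least $9$ for $i=3$, and at least $1$ for the other $k-2$ indices.
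\end{proof}

\section{Jacobian determinant}

Theorems~\ref{t:three} and \ref{t:split} rest on explicit formulas for $J$. We derive them from the classical generating function of geodesics, which is essentially the reference function of Li \cite{Li}.

Assume that $L_v$ has no eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$. The path of $\gamma_{(u,v)}$ is then the unique critical point of $\frac12Q$ among paths from $0$ to its endpoint $x=\frac{e^{L_v}-1}{L_v}u$. The critical value is
\[
\Phi(x,v)=\tfrac12\big\la\tfrac{L_v}2\coth\big(\tfrac{L_v}2\big)x,x\big\ra.
\]
Differentiating the critical value in $v$ and using \eqref{eq:lift}, we get $z=-\nabla_v\Phi$. Hence
\begin{equation}\label{eq:J}
J(u,v)=\det\Big(\frac{e^{L_v}-1}{L_v}\Big)\det\big(-\nabla_v^2\Phi(x,v)\big).
\end{equation}
The formulas deduced from \eqref{eq:J} extend to all $v$ by continuity.

\subsection*{Notation}
We use the entire functions
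\[
S(\theta)=\frac{\sin\theta}\theta,\qquad A(\theta)=\frac{\sin\theta-\theta\cos\theta}{\theta^3},\qquad B(\theta)=\frac{\theta-\sin\theta\cos\theta}{2\theta^3}.
\]
They satisfy
\begin{equation}\label{eq:cot}
\theta\cot\theta=1-\frac{\theta^2A}S,\qquad(\theta\cot\theta)'=-\frac{2\theta B}{S^2},\qquad(\theta\cot\theta)''=-\frac{2A}{S^3}.
\end{equation}

\begin{lemma}[Split H-type groups]\label{l:Jsplit}
With the notation of \eqref{eq:split}, let $u_i$ be the component of $u$ in $E_i$, and $\theta_i=\sqrt{q_i(v)}$. Let $\ell_i$ be the linear form $q_i(v,\cdot)/\theta_i$, with $\ell_i=0$ if $\theta_i=0$. Then
\[
J(u,v)=\prod_iS(\theta_i)^{\dim E_i}\,\det\Big(\sum_i|u_i|^2\Big[\frac{A(\theta_i)}{S(\theta_i)}\ell_i^2+B(\theta_i)(q_i-\ell_i^2)\Big]\Big).
\]
\end{lemma}

\begin{proof}
We have $\Phi=\frac12\sum_i|x_i|^2\theta_i\cot\theta_i$ and $|x_i|^2=S(\theta_i)^2|u_i|^2$. If $\theta_i\neq0$, the differential of $v\mapsto\theta_i$ is $\ell_i$ and its Hessian is $(q_i-\ell_i^2)/\theta_i$. If $\theta_i=0$, the Hessian of $\theta_i\cot\theta_i$ is $-\frac23q_i$. Now use \eqref{eq:J} and \eqref{eq:cot}.
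\end{proof}

\begin{lemma}[Free group of rank 3]\label{l:Jfree}
Present $\F_3$ by $L_vx=v\times x$. For $v\neq0$ put $\theta=|v|/2$, and let $u_\parallel,u_\perp$ be the components of $u$ parallel and orthogonal to $v$. Then, for a constant $c>0$,
\begin{equation}\label{eq:Jfree}
J(u,v)=c\,\theta^2|u_\perp|^2\big(A|u_\parallel|^2+SB|u_\perp|^2\big)\big(U|u_\parallel|^2+AV|u_\perp|^2\big),
\end{equation}
where $U=-\frac12A^3(S/A)''$ and $V=(B-SA)/\theta^2$.
\end{lemma}

\begin{proof}
Let $\tau=v/2$, and define $g$ by $g(\theta^2)=A/S$. Let $a$ be the component of $\tau$ along $x$, and $b$ the distance of $\tau$ from $\R x$. Then $2\Phi=|x|^2(1-F)$, with $F=g(a^2+b^2)b^2$. In these cylindrical coordinates
\begin{align*}
\det\nabla^2_\tau F&=\frac{F_b}b(F_{aa}F_{bb}-F_{ab}^2)\\
&=8b^2(g+b^2g')\big[gg'+a^2(2gg''-4g'^2)+b^2(5g'^2+2\theta^2g'g'')\big].
\end{align*}
Since $a^2|x|^2=\theta^2|x_\parallel|^2$ and $b^2|x|^2=\theta^2|x_\perp|^2$, the determinant of $-\nabla_v^2\Phi$ is a positive constant times
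\begin{multline*}
\theta^2|x_\perp|^2\big[g|x_\parallel|^2+(g+\theta^2g')|x_\perp|^2\big]\\
\times\big[(gg'+2\theta^2gg''-4\theta^2g'^2)|x_\parallel|^2+g'(g+5\theta^2g'+2\theta^4g'')|x_\perp|^2\big].
\end{multline*}
By the chain rule, $gg'+2\theta^2gg''-4\theta^2g'^2=-\frac12g^3\partial_\theta^2(1/g)=U/S^3$. By \eqref{eq:cot},
\[
g+\theta^2g'=\frac B{S^2},\qquad g'=\frac V{S^2},\qquad g+5\theta^2g'+2\theta^4g''=\frac A{S^3}.
\]
Finally $x_\parallel=u_\parallel$, $|x_\perp|^2=S^2|u_\perp|^2$, and the first determinant in \eqref{eq:J} is $S^2$.
\end{proof}

\section{Inequalities for exponential sums}

For $\omega\in\R^r$, let $\mathcal E_\omega$ be the kernel of $\prod_{j=1}^r(\partial_s-i\omega_j)$. For distinct frequencies, it is the span of the functions $e^{i\omega_js}$.

\begin{prop}\label{p:exp}
For all $\omega\in\R^r$ and $f\in\mathcal E_\omega$,
\begin{equation}\label{eq:exp}
|f(1)|^2\leq r^2\int_0^1|f|^2,\qquad|f(0)|^2+|f(1)|^2\leq r(r+1)\int_0^1|f|^2.
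\end{equation}
\end{prop}

Both constants are attained for $\omega=0$. The first inequality was conjectured by Erd\'elyi \cite[Section 1]{Erdelyi}. It was known with $4r^2$ (K\'os) and with $\pi^2r^2/4$ (Denisov) in place of $r^2$, see \cite[Theorem 2.3]{Erdelyi}. We only use that it holds with some constant independent of $\omega$. The identities \eqref{eq:ids} below are in the spirit of the differential equations for the sine kernel of \cite{JMMS}.

\begin{proof}
By translation, we work in $L^2(-\frac12,\frac12)$. Let $\mathcal K(s,t)$ be the reproducing kernel of $\mathcal E_\omega$, which is smooth in $\omega\in\R^r$. The antiunitary map $f\mapsto\overline{f(-\,\cdot)}$ preserves $\mathcal E_\omega$, so we may set
\[
a=\mathcal K(\tfrac12,\tfrac12)=\mathcal K(-\tfrac12,-\tfrac12),\qquad b=\mathcal K(\tfrac12,-\tfrac12).
\]
For fixed $\omega$, the best constants in \eqref{eq:exp} are $a$ and $a+|b|$. Both are bounded on $\R^r$, as $|b|\leq a$. We claim that, with $\partial_j=\partial/\partial\omega_j$,
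\begin{equation}\label{eq:ids}
\sum_j\partial_jb=ib,\qquad a-\sum_j\omega_j\partial_ja=|b|^2,\qquad|\partial_jb|^2=1+(\partial_ja)^2.
\end{equation}
By continuity we may assume that the frequencies are distinct.

Adding $c$ to all frequencies multiplies $\mathcal K(s,t)$ by $e^{ic(s-t)}$. This gives the first identity.

For the second, let $\mathbf f(s)$ be the column vector $(e^{i\omega_js})_j$, and $\Gamma_T=\int_0^T\mathbf f\mathbf f^*$. By scaling, $\mathbf f(0)^*\Gamma_T^{-1}\mathbf f(0)=a(T\omega)/T$. The derivative of the left hand side at $T=1$ is $-|\mathbf f(1)^*\Gamma_1^{-1}\mathbf f(0)|^2=-|b|^2$.

For the third, let $\mathcal E'$ be the span of the exponentials with index different from $j$. Let $\varphi_\nu$ be the normalized component of $e^{i\nu s}$ orthogonal to $\mathcal E'$, and $\alpha(\nu)=\varphi_\nu(\frac12)$. By symmetry $\varphi_\nu(-\frac12)=\overline{\alpha(\nu)}$. Up to terms independent of $\omega_j$, we thus have $a=|\alpha(\omega_j)|^2$ and $b=\alpha(\omega_j)^2$. Since $\dot\varphi_\nu-i\nu\varphi_\nu\in\mathcal E'$, integrating the derivative of $\varphi_{\nu'}\overline{\varphi_\nu}$ gives the Christoffel-Darboux formula
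\[
(\nu'-\nu)\int\varphi_{\nu'}\overline{\varphi_\nu}=2\operatorname{Im}\big(\alpha(\nu')\overline{\alpha(\nu)}\big).
\]
Letting $\nu'\to\nu$ we get $2\operatorname{Im}(\alpha'\bar\alpha)=1$. Hence $|\partial_jb|^2=|2\alpha'\bar\alpha|^2=1+(\partial_ja)^2$, and the claim is proved.

Now fix $c\in[0,1)$ and $\delta>0$. Let $\omega^\delta$ be a maximum point of $a+c|b|-\delta\log(1+|\omega|^2)$. We show that
\begin{equation}\label{eq:bbound}
|b(\omega^\delta)|^2\leq r^2\Big(1+\frac{\delta^2}{1-c^2}\Big).
\end{equation}
If $b(\omega^\delta)\neq0$, write $b=\rho e^{i\phi}$ nearby, with $\rho>0$. At $\omega^\delta$ we have $\partial_ja=\delta_j-c\,\partial_j\rho$, with $|\delta_j|\leq\delta$. By the third identity,
\[
\rho^2(\partial_j\phi)^2=1+(\delta_j-c\,\partial_j\rho)^2-(\partial_j\rho)^2\leq1+\frac{\delta^2}{1-c^2}.
\]
By the first one, $\sum_j\partial_j\phi=1$. This proves \eqref{eq:bbound}.

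Take first $c=0$. Then $\sum_j\omega_j\partial_ja\leq2\delta$ at $\omega^\delta$, and the second identity gives $a(\omega^\delta)\leq r^2(1+\delta^2)+2\delta$. Letting $\delta\to0$, we obtain $a\leq r^2$ on $\R^r$. For general $c$, this bound and \eqref{eq:bbound} give $a+c|b|\leq r^2+cr$ on $\R^r$ in the same way. Finally let $c\to1$.
\end{proof}

The next lemma is a vector-valued consequence. Its proof bounds the regularized quantities $\la(C+\sigma)^{-1}\eta,\eta\ra$ by means of short exponential sums. This strategy appears, with a different reduction, in \cite{Avron}.

\begin{lemma}\label{l:trace}
Let $\varepsilon\in\{0,1\}$, and let $y:[-\frac12,\frac12]\to\R^p$ have mean zero. Assume that $\dot y_a=\rho_a\cos(\omega_as)$ for all $a$ if $\varepsilon=0$, and that $\dot y_a=\rho_a\sin(\omega_as)$ for all $a$ if $\varepsilon=1$, with $\rho_a,\omega_a\in\R$. Assume that $C=\int yy^*$ has eigenvalues $\sigma_1,\dots,\sigma_p>0$, and let $\eta_i$ be the components of $\eta=y(\frac12)$ in an orthonormal eigenbasis. Put $\beta(l)=(2l+\varepsilon)(2l+\varepsilon+1)$. Then
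\begin{equation}\label{eq:trace}
2\varepsilon p+2\sum_{i\neq j}\frac{\eta_i^2}{\sigma_i+\sigma_j}\leq\sum_{l=0}^{p-1}\beta(l)+\frac{(2p+\varepsilon-1)^2}6.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_l(t)$ be the sum of the principal $l\times l$ minors of $C+t\eta\eta^*$, with $\Delta_0=1$, and let $\tau_l=2\varepsilon+2\Delta_l'(0)/\Delta_l(0)$. Computing in the eigenbasis, we find
\begin{equation}\label{eq:taup}
\tau_l\leq\tau_p=2\varepsilon+2\sum_i\frac{\eta_i^2}{\sigma_i}.
\end{equation}
Computing in the original basis, $\tau_l$ is a convex combination of the numbers $2\varepsilon+2\la C_I^{-1}\eta_I,\eta_I\ra$, where $I$ runs over the sets of $l$ coordinates. Such a number is the maximum of $2f(\frac12)^2$ over the functions $f$ of unit norm in the span of the constant $\varepsilon$ and the $y_a$, $a\in I$. These functions are odd if $\varepsilon=0$ and even if $\varepsilon=1$, and they lie in a space $\mathcal E_\omega$ with $r=2l+\varepsilon$. Proposition~\ref{p:exp} gives
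\begin{equation}\label{eq:taul}
\tau_l\leq\beta(l).
\end{equation}

For $\sigma>0$, take the logarithmic derivative at $t=0$ of $\det(1+(C+t\eta\eta^*)/\sigma)=\sum_l\sigma^{-l}\Delta_l(t)$. We obtain
\begin{equation}\label{eq:ridge}
2\varepsilon+2\sum_i\frac{\eta_i^2}{\sigma_i+\sigma}=\mathbb E\,\tau_Y,
\end{equation}
where $Y$ is a sum of independent Bernoulli variables with parameters $\sigma_i/(\sigma_i+\sigma)$.

Consider a random tournament on $\{1,\dots,p\}$, in which $j$ beats $i$ with probability $\sigma_i/(\sigma_i+\sigma_j)$, independently for each pair. Let $Y_j$ be the number of wins of $j$. For $\sigma=\sigma_j$, the variable $Y$ is distributed as $Y_j$ plus an independent fair coin. Summing \eqref{eq:ridge} over these values of $\sigma$, we see that the left hand side of \eqref{eq:trace} is the expectation of
\[
Z=\frac12\sum_j(\tau_{Y_j}+\tau_{Y_j+1})-\frac{\tau_p}2+\varepsilon.
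\]

We bound $Z$ for each outcome. Let $c$ be the number of cyclic triples. Counting the transitive triples gives the classical identity $\sum_j\binom{Y_j}2=\binom p3-c$, while $\sum_jY_j=\binom p2$. Since $\beta$ is quadratic with leading coefficient $4$, and $\beta(0)=2\varepsilon$, it follows that
\[
\frac12\sum_j\big(\beta(Y_j)+\beta(Y_j+1)\big)=\sum_{l=0}^{p-1}\beta(l)+\frac{\beta(p)}2-\varepsilon-8c.
\]
Let $j_*$ be a player with the fewest losses, say $h$. The $h$ players who beat $j_*$ lose at least $h^2$ games in total, of which $\binom h2$ are among themselves. Each of the other losses forms a different cyclic triple with $j_*$. Thus $c\geq h(h+1)/2$.

Apply \eqref{eq:taup} to the term $\tau_{Y_{j_*}+1}=\tau_{p-h}$ of $Z$, and \eqref{eq:taul} to the other terms of the sum. With $r=2p+\varepsilon$, we get
\[
Z-\sum_{l=0}^{p-1}\beta(l)\leq\frac{\beta(p)-\beta(p-h)}2-4h(h+1)=(2r-3)h-6h^2\leq\frac{(r-1)^2}6.\qedhere
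\]
\end{proof}

We end with the scalar inequalities needed for the explicit Jacobians. Let $z_1<z_2<\dots$ be the positive zeros of $A$. Recall that $z_1=4.493\ldots$, so that $\pi<z_1<2\pi$ and $z_1^2>20$.

\begin{lemma}\label{l:mono}
The function $S$ is positive and non-increasing on $(0,\pi)$. The functions $A,B,U,V$ are positive and non-increasing on $(0,z_1)$. The function $SB/A$ is decreasing on $(\pi,z_1)$.
\end{lemma}

\begin{proof}
For $S$ and $A$, use the classical products $S=\prod_j(1-\theta^2/(j\pi)^2)$ and $A=\frac13\prod_j(1-\theta^2/z_j^2)$. The Taylor expansion of $A$ shows that $\sum_jz_j^{-2}=1/10$.

With $s=2\theta$, the inequality $B'\leq0$ reads $2s+s\cos s-3\sin s\geq0$, as in \cite{BR}. It is clear for $s\geq3$. On $[0,\pi]$ it holds because the left hand side vanishes at $0$ with its first two derivatives, and has third derivative $s\sin s$.

Next, $S/A=3+\theta A'/A=3-2\sum_j\theta^2/(z_j^2-\theta^2)$. Therefore
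\[
U=\frac2{27}\sum_j\frac1{z_j^2}\Big(1+\frac{3\theta^2}{z_j^2}\Big)\prod_{l\neq j}\Big(1-\frac{\theta^2}{z_l^2}\Big)^3.
\]
On $(0,z_1)$ each term is positive, and its logarithmic derivative with respect to $\theta^2$ is at most $3z_j^{-2}-3\sum_{l\neq j}z_l^{-2}=6z_j^{-2}-\frac3{10}<0$.

A direct computation shows that $\theta^4V$ is the squared norm of the mean zero function $\cos(2\theta s)-S(\theta)$ in $L^2(-\frac12,\frac12)$, and that $(\theta^5V)'=(\cos\theta-S)^2$. Apply the second inequality in \eqref{eq:exp}, with $r=3$, to the span of $1$ and $\cos(2\theta s)$. It gives $1+(\cos\theta-S)^2/(\theta^4V)\leq6$, which is the same as $V'\leq0$.

Finally, $SB/A=-\theta^3B/(\theta^2\cot\theta-\theta)$. The function $\theta^3B$ is positive and increasing. On $(\pi,z_1)$ the denominator is positive, with derivative $-(\theta\cot\theta-1)^2-\theta^2<0$.
\end{proof}

\section{Proof of the main results}

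\subsection{Proof of Theorem~\ref{t:all}}
The lower bound in \eqref{eq:free} is in Lemma~\ref{l:lower}. In Steps 1--4 we bound $\psi$ on $D$ for $G=\F_k$. Since $D$ is open and $\psi$ is continuous on it, we may assume that $u$ is a cyclic vector for $L=L_v$. Let $\xi_1,\dots,\xi_k$ be the Jacobi fields attaining \eqref{eq:psi}.

\medskip
\textbf{Step 1.} We prove the Riccati type identity
\begin{equation}\label{eq:riccati}
\frac d{dt}\Big|_{t=1}\psi(t\lambda)=\psi(\lambda)-\sum_i|\dot\xi_i(0)|^2.
\end{equation}
For small $a$, let $Q_a$ be the form $Q$ computed on $[a,1]$. Let $\xi_i^a$ be the Jacobi field with $\xi_i^a(a)=0$, $\xi_i^a(1)=e_i$ and $\int_a^1\xi_i^a\wedge\dot x=0$. It depends smoothly on $a$, since $J(\lambda)\neq0$. The arc $\gamma_\lambda|_{[a,1]}$ has covector $(1-a)(e^{aL}u,L)$. This is the image of $(1-a)\lambda$ under the rotation $e^{aL}$, and on the free group $\psi$ is invariant under rotations. Thus
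\begin{equation}\label{eq:screw}
\sum_iQ_a(\xi_i^a)=\frac{\psi((1-a)\lambda)}{1-a}.
\end{equation}
The field $\eta_i=\partial_a\xi_i^a|_{a=0}$ is admissible, with $\eta_i(0)=-\dot\xi_i(0)$ and $\eta_i(1)=0$. By \eqref{eq:parts},
\[
\frac d{da}\Big|_{a=0}Q_a(\xi_i^a)=-|\dot\xi_i(0)|^2+2Q(\xi_i,\eta_i)=|\dot\xi_i(0)|^2.
\]
Differentiating \eqref{eq:screw}, we obtain \eqref{eq:riccati}.

\medskip
\textbf{Step 2.} We use the symmetry of the geodesic about its midpoint. Let $E_+$ and $E_-$ be spanned by the vectors $L^j\dot x(\frac12)$ with $j$ even and odd, respectively. Then $\R^k=E_+\oplus E_-$ orthogonally, with $\dim E_+=\lceil k/2\rceil$ and $\dim E_-=\lfloor k/2\rfloor$. Let $R=\pm\mathrm{Id}$ on $E_\pm$. We have $RL=-LR$ and $\dot x(1-s)=R\dot x(s)$.

It follows that $\tilde\xi_i(s)=R\xi_i(1-s)$ is an admissible Jacobi field, with $Q(\tilde\xi_i)=Q(\xi_i)$. By \eqref{eq:parts}, $Q(\xi_i,\tilde\xi_i)=-\la\dot\xi_i(0),Re_i\ra$. Hence
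\begin{equation}\label{eq:Theta}
\Theta:=\frac12\sum_iQ(\xi_i+\tilde\xi_i)=\psi(\lambda)-\sum_i\la\dot\xi_i(0),Re_i\ra.
\end{equation}

\medskip
\textbf{Step 3.} We prove that
\begin{equation}\label{eq:Thetabound}
\Theta\leq\frac{k^3+k^2-k}3.
\end{equation}
Choose each $e_i$ in $E_+$ or in $E_-$. By Lemma~\ref{l:second}(i), we can bound $Q(\xi_i+\tilde\xi_i)$ from above by using any admissible field with boundary values $Re_i$ and $e_i$.

Shift the time interval to $[-\frac12,\frac12]$. Fix a sign, and put $\varepsilon=0$ for $E_+$ and $\varepsilon=1$ for $E_-$. Let $y$ be the mean zero primitive of the $E_\pm$ component of $\dot x$. By the real normal form of $L$, in a suitable orthonormal basis of $E_\pm$ the map $y$ is as in Lemma~\ref{l:trace}. The matrix $C$ is invertible because $\dot x$ spans $\R^k$. For a unit vector $e\in E_\pm$, let $W\in\mathfrak{so}(E_\pm)$ solve $WC+CW=e\wedge\eta$, and define an $E_\pm$-valued field $\chi_e$ by
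\[
\dot\chi_e=2(\varepsilon e+Wy),\qquad\chi_e(\tfrac12)=e.
\]
Then $y(-s)=\mp y(s)$ and $\chi_e(-s)=\pm\chi_e(s)$. In particular $\chi_e(-\frac12)=Re$. The $E_\mp$ component of $\dot x$ has parity opposite to that of $\chi_e$, so
\[
\int\chi_e\wedge\dot x=\int\chi_e\wedge\dot y=2e\wedge\eta-2(WC+CW)=0.
\]
Thus $\chi_e$ is admissible. As $L$ maps $E_\pm$ into $E_\mp$, the term $\la L\chi_e,\dot\chi_e\ra$ vanishes identically. Let $f_1,f_2,\dots$ be the eigenbasis of $C$. We find
\[
\frac12Q(\chi_e)=2\varepsilon+2\Tr(WCW^*)=2\varepsilon+2\sum_{i<j}\frac{(\la e,f_i\ra\eta_j-\la e,f_j\ra\eta_i)^2}{\sigma_i+\sigma_j}.
\]
The sum of these numbers over an orthonormal basis of $E_\pm$ is the left hand side of \eqref{eq:trace}, with $p=\dim E_\pm$. For both signs $2p+\varepsilon-1\leq k$. Moreover, the integers $2l+\varepsilon$ with $0\leq l<p$ for the two signs are together $0,1,\dots,k-1$. Lemma~\ref{l:trace} gives $\Theta\leq\sum_{r=0}^{k-1}r(r+1)+k^2/3$, which is \eqref{eq:Thetabound}.

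\medskip
\textbf{Step 4.} We have $|\dot\xi_i(0)|^2\geq(k+1)\la\dot\xi_i(0),Re_i\ra-(k+1)^2/4$. Combining this with \eqref{eq:riccati}, \eqref{eq:Theta} and \eqref{eq:Thetabound}, we obtain
\[
\frac d{dt}\Big|_{t=1}\psi(t\lambda)\leq-k(\psi(\lambda)-\Lambda),\qquad\Lambda:=\frac{(k+1)(k^2+k-1)}3+\frac{(k+1)^2}4<\frac{(k+1)^3}3.
\]
The same inequality holds at $t\lambda$ for all $t\in(0,1]$. So $t^k(\psi(t\lambda)-\Lambda)$ is non-increasing. By \eqref{eq:logder} and analyticity, $\psi(t\lambda)$ has a finite limit as $t\to0$, namely the order of vanishing of $t^nJ(t\lambda)$. Hence $\psi(\lambda)\leq\Lambda$, and Proposition~\ref{p:var} yields \eqref{eq:free}.

\medskip
\textbf{Step 5.} We pass to an arbitrary group $G$ of rank $k$. This is an instance of the stability under quotients studied in \cite{BoRi}; we give a direct argument. Let $\lambda\in D$, and assume by density that $L_vu\neq0$. Let $E$ be the span of the vectors $\dot x(s)$, and $h=\dim E\geq2$.

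The lift of $x$ to the free group over $E$ is regular. It is also minimizing, since a competitor there is a competitor in $G$. Fields that are admissible for this free group are admissible for $G$. By Proposition~\ref{p:var} and Step 4, an orthonormal basis of $E$ contributes at most $(h+1)^3/3$ to \eqref{eq:psi}.

Let $\kappa$ represent the evaluation at $1$ in the subspace of $L^2(0,1)$ spanned by $1$ and the components of $x$. This subspace lies in some $\mathcal E_\omega$ with $r=h+1$, so $\|\kappa\|^2\leq(h+1)^2$ by Proposition~\ref{p:exp}. The function $f(s)=\int_0^s\kappa$ satisfies $f(1)=1$ and $\int f\dot x=x(1)-\int\kappa x=0$. For a unit vector $e\perp E$, the field $fe$ is therefore admissible, with $Q(fe)=\|\kappa\|^2$. We conclude that
\[
\psi(\lambda)\leq\frac{(h+1)^3}3+(k-h)(h+1)^2\leq\frac{(k+1)^3}3.
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{t:three}}
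Every plane in $\mathfrak{so}(3)$ is conjugate to the span of $e_2\wedge e_1$ and $e_3\wedge e_1$. So Lemma~\ref{l:lower} gives $N_0\geq14$ both for $n=5$ and for $n=6$.

Let $G=\F_3$ and $(u,v)\in D$. By \eqref{eq:Jfree}, $v\neq0$ and $u_\perp\neq0$. Regard the last two factors in \eqref{eq:Jfree} as functions $F_1,F_2$ of $\theta$. The function $F_1$ has no zero in $(0,|v|/2]$, while $F_1(0)>0>F_1(z_1)$. Hence $|v|/2<z_1$.

By Lemma~\ref{l:mono}, $F_2$ is positive and non-increasing on $(0,z_1)$, and so is $F_1$ on $(0,\pi)$. If $|v|/2>\pi$, then on $(\pi,|v|/2]$ we write $F_1=A\cdot(|u_\parallel|^2+|u_\perp|^2SB/A)$, a product of two positive non-increasing functions. Therefore $J(u,tv)\geq t^2J(u,v)>0$ for $t\in(0,1]$. By \eqref{eq:homog}, $t^6J(tu,tv)\geq t^{14}J(u,v)$, so $N_0(\F_3)=14$.

Now let $n=5$, and let $(u,v)\in D$ with $L_vu\neq0$. The lift of the path $x$ to $\F_3$ is minimizing. It is regular because $\dot x$ spans at least a plane. Fields admissible for $\F_3$ are admissible for $G$, so $\psi(u,v)\leq14$ by Proposition~\ref{p:var}. By density, the same holds on all of $D$.\qed

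\subsection{Proof of Theorem~\ref{t:split}}
\textbf{Step 1.} Let $G$ be of split H-type, and $(u,v)\in D$. In Lemma~\ref{l:Jsplit}, the forms $\ell_i^2$ and $q_i-\ell_i^2$ are non-negative, and do not change when $v$ is replaced by $tv$, $t>0$. Moreover $\ell_i^2$ has rank at most one, and $\dim E_i\geq2$ if $\theta_i\neq0$. By the Cauchy-Binet formula, $J(u,tv)$ is then a polynomial in the quantities $S(t\theta_i)$, $A(t\theta_i)$, $B(t\theta_i)$, with non-negative coefficients independent of $t$. It is divisible by $S(t\theta_i)$ whenever $\theta_i\neq0$.

Since $J(u,tv)\neq0$ for $t\in(0,1]$, all $\theta_i$ are smaller than $\pi$. Lemma~\ref{l:mono} gives $J(u,tv)\geq J(u,v)>0$. By \eqref{eq:homog} we have $N_0\leq k+3m$, and \eqref{eq:lower} gives $N_0=\mathcal N=k+3m$.

\medskip
\textbf{Step 2.} Let $G$ be any step $2$ group with $N_0=k+3m$. We show that the polynomial
\[
P(u)=\det\big(\la L^\alpha u,L^\beta u\ra\big)_{\alpha,\beta=1}^m
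\]
is invariant under the flows $e^{sL_v}$. We have $\Phi(x,v)=\frac12|x|^2-\frac1{24}|L_vx|^2+O(|v|^4)$. Hence \eqref{eq:J} gives
\[
J(u,tv)=12^{-m}P\big(u+\tfrac t2L_vu\big)+O(t^2).
\]
If $P(u)\neq0$, then $(u,tv)\in D$ for small $t$ of either sign, by Lemma~\ref{l:second}. By \eqref{eq:homog} and \eqref{eq:logder},
\[
\psi(u,tv)=k+3m+t\,\frac{\la\nabla P(u),L_vu\ra}{2P(u)}+O(t^2).
\]
Thus $\la\nabla P(u),L_vu\ra=0$ where $P\neq0$, and hence everywhere.

\medskip
\textbf{Step 3.} Assume in addition that $m=2$, and let $v,w$ be any basis of $\R^2$. Up to a constant factor, $P=ac-b^2$, where $a=|L_vu|^2$, $b=\la L_vu,L_wu\ra$ and $c=|L_wu|^2$. Denote by a prime the derivative along the flow $e^{sL_v}$. Since $a'=0$, Step 2 gives $ac'=2bb'$.

The form $a$ is non-negative of rank at least $2$, so it is an irreducible real polynomial. It therefore divides $b$ or $b'$. In both cases $b'=\kappa a$ for a constant $\kappa$. Since $b$ is bounded along the flow, $\kappa=0$. Hence $0=c'=-\la(L_w^2L_v-L_vL_w^2)u,u\ra$ for all $u$. The matrix in parentheses is symmetric, so it vanishes.\qed

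\subsection{Proof of Theorem~\ref{t:values}}
We write $G_j\to G$ if the groups have the same rank and dimension, and the matrices $L^\alpha$ converge. In this case the distances converge locally uniformly \cite{ALN}, and
\begin{equation}\label{eq:lsc}
N_0(G)\leq\liminf_jN_0(G_j),
\end{equation}
see \cite[Proposition 12 and Corollary 14]{Zhang}.

\begin{lemma}[Continuity]\label{l:cont}
If $G_j\to G$ and $G$ is fat, then $N_0(G_j)\to N_0(G)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $N_0(G_j)$ tends to its upper limit. Choose $\lambda_j=(u_j,v_j)\in\M(G_j)$ with $\psi_j(\lambda_j)\geq N_0(G_j)-1/j$. Rescaling $u$ preserves $\M$ and $\psi$, so we may take $|u_j|=1$. The $v_j$ are bounded by Lemma~\ref{l:second}(iii), and we may assume that $\lambda_j\to\lambda$. The geodesic $\gamma_\lambda$ is minimizing because the distances converge, and regular because $G$ is fat. Thus $\lambda\in\M(G)$.

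The $m$ linear functionals that define admissibility for $\lambda_j$ converge to those for $\lambda$, and the latter are independent on $H_0^1$. So every field admissible for $\lambda$ is an $H^1$ limit of fields admissible for $\lambda_j$, with the same boundary values. It follows that $\limsup_j\psi_j(\lambda_j)\leq\psi(\lambda)\leq N_0(G)$. Together with \eqref{eq:lsc}, this proves the lemma.
\end{proof}

For $\varepsilon\in[0,1]$, let $G_\varepsilon$ be the group of rank $4$ and dimension $6$ with
\[
L^1=e_2\wedge e_1+\varepsilon\,e_4\wedge e_3,\qquad L^2=e_3\wedge e_1+\varepsilon\,e_2\wedge e_4.
\]
This is a corank $2$ version of the family used in \cite{Zhang}. Since $\det L_v=\varepsilon^2|v|^4$, the group is fat for $\varepsilon>0$. By Lemma~\ref{l:cont}, $N_0(G_\varepsilon)$ is continuous on $(0,1]$. The group $G_1$ is of H-type, so $N_0(G_1)=10$. By \eqref{eq:lsc} and Lemma~\ref{l:lower},
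\[
\liminf_{\varepsilon\to0}N_0(G_\varepsilon)\geq N_0(G_0)\geq15.
\]
Hence the fat groups $G_\varepsilon$ realize all values in $[10,15)$.

Replacing $G$ by $G\times\R$ replaces $\M$ by $\M\times\R$ and adds $1$ to $\psi$. So $N_0(G\times\R)=N_0(G)+1$, and all values in $[10,+\infty)$ occur. Starting from the three-dimensional Heisenberg group, we also get $5,\dots,9$.

Conversely, suppose that $N_0(G)<10$. By \eqref{eq:lower}, either $m=1$, or $m=2$ and $k=3$. The second case is excluded by Theorem~\ref{t:three}. In the first case $N_0=k+3$ by Theorem~\ref{t:split}, and this is an integer not smaller than $5$.\qed

\begin{rmk}\label{r:disc}
Fatness cannot be dropped from Lemma~\ref{l:cont}. In rank $4$, take $L^1=e_2\wedge e_1$ and $L^2=e_3\wedge(e_4+\varepsilon e_1)$. For $\varepsilon=0$ this is the product of two Heisenberg groups, and $N_0=10$ by Theorem~\ref{t:split}. For every $\varepsilon\neq0$, Lemma~\ref{l:lower} gives $N_0\geq15$.
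\end{rmk}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain.
\newblock {\em A comprehensive introduction to sub-Riemannian geometry}.
\newblock Cambridge University Press, 2020.

\bibitem{ABR}
A.~Agrachev, D.~Barilari, and L.~Rizzi.
\newblock Curvature: a variational approach.
\newblock {\em Mem. Amer. Math. Soc.}, 256(1225), 2018.

\bibitem{AB}
M.~Albert and S.~Borza.
\newblock The measure contraction property on Grushin spaces.
\newblock arXiv:2609.10208.

\bibitem{ALN}
G.~Antonelli, E.~Le~Donne, and S.~Nicolussi~Golo.
\newblock Lipschitz Carnot-Carath\'eodory structures and their limits.
\newblock {\em J. Dyn. Control Syst.}, 29(3):805--854, 2023.

\bibitem{Avron}
H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, and A.~Zandieh.
\newblock A universal sampling method for reconstructing signals with simple Fourier transforms.
\newblock arXiv:1812.08723.

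\bibitem{BaRi}
Z.~Badreddine and L.~Rifford.
\newblock Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups.
\newblock {\em Ann. Inst. Fourier}, 70(6):2303--2330, 2020.

\bibitem{BR}
D.~Barilari and L.~Rizzi.
\newblock Sharp measure contraction property for generalized H-type Carnot groups.
\newblock {\em Commun. Contemp. Math.}, 20(6):1750081, 2018.

\bibitem{BoRi}
S.~Borza and L.~Rizzi.
\newblock Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures.
\newblock arXiv:2505.09681.

\bibitem{CM}
F.~Cavalletti and A.~Mondino.
\newblock Optimal maps in essentially non-branching spaces.
\newblock {\em Commun. Contemp. Math.}, 19(6):1750007, 2017.

\bibitem{Erdelyi}
T.~Erd\'elyi.
\newblock Inequalities for exponential sums.
\newblock arXiv:1602.02315.

\bibitem{JMMS}
M.~Jimbo, T.~Miwa, Y.~M\^ori, and M.~Sato.
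\newblock Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent.
\newblock {\em Phys. D}, 1(1):80--158, 1980.

\bibitem{Juillet}
N.~Juillet.
\newblock Geometric inequalities and generalized Ricci bounds in the Heisenberg group.
\newblock {\em Int. Math. Res. Not. IMRN}, (13):2347--2373, 2009.

\bibitem{Li}
H.-Q. Li.
\newblock The Carnot-Carath\'eodory distance on 2-step groups.
\newblock arXiv:2112.07822.

\bibitem{NZ}
S.~Nicolussi~Golo and Y.~Zhang.
\newblock Curvature exponent and geodesic dimension on Sard-regular Carnot groups.
\newblock {\em Anal. Geom. Metr. Spaces}, 12(1):20240004, 2024.

\bibitem{Ohta}
S.-i. Ohta.
\newblock On the measure contraction property of metric measure spaces.
\newblock {\em Comment. Math. Helv.}, 82(4):805--828, 2007.

\bibitem{Rifford}
L.~Rifford.
\newblock Ricci curvatures in Carnot groups.
\newblock {\em Math. Control Relat. Fields}, 3(4):467--487, 2013.

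\bibitem{Rizzi}
L.~Rizzi.
\newblock Measure contraction properties of Carnot groups.
\newblock {\em Calc. Var. Partial Differential Equations}, 55(3):Art. 60, 2016.

\bibitem{Sturm}
K.-T. Sturm.
\newblock On the geometry of metric measure spaces. II.
\newblock {\em Acta Math.}, 196(1):133--177, 2006.

\bibitem{Zhang}
Y.~Zhang.
\newblock On the lower bound of the curvature exponent on step-two Carnot groups.
\newblock {\em Proc. Amer. Math. Soc.}, 153(10):4437--4446, 2025. arXiv:2504.20005.

\end{thebibliography}

\end{document}
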